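# Generalized Hermite processes at extreme critical exponents: all boundary limits in every order, with uniform rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai and Taqqu found the limits of the generalized Rosenblatt process as its two exponents approach the boundary of their triangle. For generalized Hermite processes of order $q\ge3$, Bell and Nualart treated the open facets of the exponent simplex. We find all limits, at every boundary point and for every $q$. Each limit is either a Wick product of correlated Gaussian variables times a process of lower order, or a Brownian motion whose variance is an explicit Gaussian polynomial. We deduce this from two Wasserstein bounds on $C[0,1]$ whose constants depend only on $q$. We also find the total variation distance to the normal law, up to constants, on the whole simplex.

## 1. Setting and known results

Let $W$ be Gaussian white noise on $\mathbb R$, and let $I_q$ be the $q$-fold Wiener–Itô integral of a kernel, not necessarily symmetric. Fix $q\ge2$, write $[q]=\{1,\dots,q\}$, and let
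$$\mathcal S_q=\{a\in(0,1)^q:\ a_0:=1-a_1-\dots-a_q>0\}.$$
This is an open simplex with barycentric coordinates $a_0,\dots,a_q$. For $\alpha\in(0,1)$ put
$$f^\alpha_s(x)=c_\alpha\,(s-x)_+^{-(1+\alpha)/2},\qquad c_\alpha=\mathrm B\big(\tfrac{1-\alpha}2,\alpha\big)^{-1/2}.$$
The *generalized Hermite process* [4, 13] is
$$Z_a(t)=A_a\,I_q\Big(\int_0^t f_s^{a_1}\otimes\dots\otimes f_s^{a_q}\,ds\Big),\qquad a\in\mathcal S_q,$$
where $A_a>0$ is chosen so that $\mathbb EZ_a(1)^2=1$. The exponents of [5, 6] are $\gamma_i=-(1+a_i)/2$, and the Hurst index is $H=(1+a_0)/2$. So $a_i\to0$ means $\gamma_i\to-1/2$, and $a_0\to0$ means $H\to1/2$. In order one the same definition gives fractional Brownian motion. In order zero we set $Z_\emptyset(t)=t$ and $A_\emptyset=1$.

The best previous results that I know of are these.

* **Order two.** Bai and Taqqu [5, Theorems 2.1–2.4] found the limits in $C[0,1]$ on all edges and at all corners. They also gave rates for $Z_a(1)$. Further rates for this one-dimensional marginal are in [1, 3, 10].
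* **Open facets, any order.** Bell and Nualart [6] proved that $Z_a$ converges stably to an independent standard normal variable times $Z_{(a_2,\dots,a_q)}$ when $a_1\to0$ and $a_2,\dots,a_q$ are fixed. They noted the rate $\sqrt{a_1}$ for smooth test functions of one marginal. They also proved convergence to Brownian motion on the open facet $a_0=0$.
* **Equal exponents.** For $a_1=\dots=a_q$, the limits as $H\to1/2$ and $H\to1$ are known; see [16, Section 2.3].
* **General structure.** Weak limits of a fixed Wiener chaos are Gaussian polynomials, possibly in infinitely many variables [2, 11]. These theorems do not say which limits a given family has.

For $q\ge3$ this leaves the faces of codimension at least two, apart from the equal-exponent line into one vertex. I know of no rate in path space, even for $q=2$.

## 2. New results

Unless stated otherwise, $C$ and the constants in $O(\cdot)$ and $\asymp$ depend only on $q$. For a vector $x$ we write $x(S)=\sum_{i\in S}x_i$ and $x_S=(x_i)_{i\in S}$. The letter $B$ denotes a standard Brownian motion independent of everything else.

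### 2.1 Two random variables

Let $\Sigma$ be a correlation matrix with nonnegative entries, indexed by a finite set $K$, and let $\xi\sim N(0,\Sigma)$. Write ${:}\xi_S{:}$ for the Wick product of the $\xi_i$, $i\in S$. The covariance $\mathbb E[{:}\xi_S{:}\,{:}\xi_T{:}]$ is the permanent $\operatorname{per}(\Sigma_{ij})_{i\in S,j\in T}$ if $|S|=|T|$, and is zero otherwise. Empty products and permanents equal $1$. Define
$$P(\Sigma)={:}\xi_K{:}\,\big/\sqrt{\operatorname{per}\Sigma}.$$

For $\lambda\in[0,\infty]^K$ and $\tau>0$ put $\Sigma^\tau_{ij}=\Sigma_{ij}(1-e^{-(\lambda_i+\lambda_j)\tau/2})$. Call $(\Sigma,\lambda)$ *admissible* if every $\Sigma^\tau$ is positive semidefinite. In that case let
$$\zeta_i^\tau=e^{-\lambda_i\tau/2}\xi_i+\eta_i^\tau,$$
where $\eta^\tau\sim N(0,\Sigma^\tau)$ is independent of $\xi$. Thus $\zeta^\tau\sim N(0,\Sigma)$ is an Ornstein–Uhlenbeck evolution of $\xi$. Define
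$$V(\Sigma,\lambda)=\frac1{\operatorname{per}\Sigma}\int_0^\infty e^{-\tau}\,\mathbb E\big[({:}\zeta^\tau_K{:})^2\,\big|\,\xi\big]\,d\tau .$$
Then $V\ge0$ and $\mathbb EV=1$. Expanding the Wick product by multilinearity gives
$$V=\sum_{|S|=|T|}v_{S,T}\,{:}\xi_S{:}\,{:}\xi_T{:},\qquad
v_{S,T}=\int_0^\infty e^{-\tau-(\lambda(S)+\lambda(T))\tau/2}\,\frac{\operatorname{per}(\Sigma^\tau_{ij})_{i\notin S,\,j\notin T}}{\operatorname{per}\Sigma}\,d\tau. \tag{1}$$

We use two correlation kernels:
$$\sigma(\alpha,\beta)=\frac{2\sqrt{\alpha\beta}}{\alpha+\beta},\qquad r(\alpha,\beta)=\frac{\Gamma(\frac{\alpha+\beta}2)}{\sqrt{\Gamma(\alpha)\Gamma(\beta)}}=\sigma(\alpha,\beta)\,\frac{\Gamma(1+\frac{\alpha+\beta}2)}{\sqrt{\Gamma(1+\alpha)\Gamma(1+\beta)}}. \tag{2}$$
Write $\sigma_a=(\sigma(a_i,a_j))_{i,j}$ and $r_a=(r(a_i,a_j))_{i,j}$. Admissibility of the pairs used below is checked in Section 3.

### 2.2 All boundary limits

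**Theorem A.** *Let $a^n\in\mathcal S_q$ converge to a boundary point $a^*$, and suppose that all ratios $a_i^n/a_j^n$, $0\le i,j\le q$, converge in $[0,\infty]$. Put $F=\{i\in[q]:a_i^*=0\}$, $G=[q]\setminus F$, and*
$$\Sigma_{ij}=\lim_n\sigma(a_i^n,a_j^n),\qquad\lambda_i=\lim_n a_i^n/a_0^n\qquad(i,j\in F).$$
*Then the following convergences hold in law in $C[0,1]$.*

1. *If $a_0^*>0$, then $Z_{a^n}\Rightarrow P(\Sigma)\,Z_{a^*_G}$, with $P(\Sigma)$ independent of $W$. The convergence is stable with respect to $W$.*
2. *If $a_0^*=0$, then $Z_{a^n}\Rightarrow\sqrt{V(\Sigma,\lambda)}\;B$. If $a^*$ is not a vertex, the convergence is stable and the limit is independent of $W$.*

Every sequence tending to $a^*$ has a subsequence along which the ratios converge. So Theorem A lists all possible limits.

The possible parameters are as follows. The set $F$ splits into clusters of indices whose $a_i^n$ are of the same order. Between clusters $\Sigma_{ij}=0$. Inside a cluster $\Sigma_{ij}=\sigma(w_i,w_j)$ for some weights $w_i>0$. In case 2, $\lambda$ is identically $0$ or $\infty$ on each cluster except at most one, where $\lambda_i=w_i$. All these choices occur: take $a_i^n=w_in^{-k}$ with a different $k>0$ for each cluster, and in case 2 take $a_0^n=n^{-k_0}$.

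**Examples.**

* Take $q=2$ and $a^*=(0,0)$, and put $c=\Sigma_{12}$. The limit is $t(\xi_1\xi_2-c)/\sqrt{1+c^2}$. Diagonalizing the quadratic form gives [5, Theorem 2.4].
* Take $F=\{1\}$ in case 2. Then $V=\rho\xi^2+1-\rho$ with $\rho=1/(1+\lambda_1)$. For $q=2$ this is [5, Theorem 2.3].
* In case 2, suppose that $|F|=k$ and that all $\lambda_i$ equal $\lambda\in(0,\infty)$. The product formula for the Hermite polynomials $\mathrm{He}_j$ gives
$$V=\sum_{j=0}^k\binom kj\frac{\mathrm{He}_{2j}(\xi)}{j!\,(1+j\lambda)},\qquad \xi\sim N(0,1).$$

### 2.3 Uniform rates in path space

Put $\|X\|_*=(\mathbb E\sup_{t\in[0,1]}X(t)^2)^{1/2}$. Let $\mathcal W(X,Y)$ be the infimum of $\|X-Y\|_*$ over all couplings. This is the quadratic Wasserstein distance on $C[0,1]$.

**Theorem B.** *The following bounds hold for every $a\in\mathcal S_q$.*

1. *For every nonempty $F\subset[q]$, with $G=[q]\setminus F$ and the two factors independent,*
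$$\mathcal W\big(Z_a,\ P(\sigma_{a_F})\,Z_{a_G}\big)\le C\Big(\frac{a(F)}{\min_{j\in G\cup\{0\}}a_j}\Big)^{1/2}.$$
2. *Moreover,*
$$\mathcal W\big(Z_a,\ \sqrt{V(r_a,a/a_0)}\;B\big)\le C\sqrt{a_0\log(e/a_0)}.$$

Part 2 assumes nothing about the relative sizes of $a_1,\dots,a_q$. For every even $q$, the exponent $1/2$ is optimal in both parts (Section 8). I do not know whether the logarithm is needed. These bounds concern whole paths, and they do not replace the special one-dimensional estimates for $q=2$ in [1, 3, 10].

### 2.4 The distance to the normal law

The process $Z_a$ is unchanged when $a_1,\dots,a_q$ are permuted.

**Theorem C.** *Uniformly over all $a\in\mathcal S_q$ with $a_1\le\dots\le a_q$,*
$$d_{TV}\big(Z_a(1),N(0,1)\big)\asymp\Big(\frac{a_0}{a_0+a_1}\Big)^2+\mathbf 1_{\{q\text{ even}\}}\Big(\frac{a_0}{a_0+a_{q-1}}\Big)^{3/2}\prod_{k=1}^{\lfloor q/2\rfloor}\sqrt{\frac{a_{2k-1}}{a_{2k}}}.$$
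*The first term is the order of the fourth cumulant of $Z_a(1)$, and the second is the order of the third.*

For $q=2$ this contains [5, Theorems 5.1 and 5.2].

**Corollary D.**

1. *$Z_{a^n}\Rightarrow B$ if and only if $a_0^n/\min_{i\in[q]}a_i^n\to0$.*
2. *$Z_a$ has a limit in law as $a\to a^*\in\partial\mathcal S_q$, with no restriction on the approach, if and only if exactly one of $a_0^*,\dots,a_q^*$ is zero.*

**Remark.** In the arXiv version of [6], the Brownian limit (Theorem 4.5) is stated under the sole restriction $\gamma_i>-1+\epsilon$. For $q\ge3$ its proof also needs the $\gamma_i$ to stay away from $-1/2$, and some additional condition is necessary. Indeed, for $q=3$ and $a^n=(\frac1n,\frac12-\frac1n,\frac12-\frac1n)$, Theorem A gives the limit $\sqrt{(1+\xi^2)/2}\,B$. Remark 2 of that version announces the total variation rate $a_0^{3/2}$ without a detailed proof. On the open facet, Theorem C confirms this for even $q$ and gives $a_0^2$ for odd $q$.

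**Method.** Bai and Taqqu observed that a factor with exponent near $-1/2$ behaves like a frozen Gaussian variable [5, Remark 2.1]. We make this quantitative. When $a_0$ is small, we replace every factor by a frozen part plus a part of very short range. Given the frozen variables, the process then has finitely dependent increments, and classical blocking applies. Theorems A and B therefore need only second-moment calculations.

We use standard facts about Wiener chaos from [12, 14]: the product and diagram formulas, the Cameron–Martin formula, and hypercontractivity. The last says that $\|X\|_p\le(p-1)^{q/2}\|X\|_2$ for $p\ge2$ and $X$ in the sum $\mathcal H_{\le q}$ of the chaoses of order at most $q$.

## 3. Preliminaries

We write $\langle g,h\rangle=\int gh$ whenever the integral converges absolutely, and $\|g\|$ for the $L^2$ norm. Put $f_{i,s}=f_s^{a_i}$ and $\chi(\alpha)=\cos(\pi\alpha/2)$.

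For $s<t$, the beta integral and the identity $\Gamma(\frac{1+\alpha}2)\Gamma(\frac{1-\alpha}2)=\pi/\chi(\alpha)$ give
$$\langle f_s^\alpha,f_t^\beta\rangle=R(\alpha,\beta)(t-s)^{-\frac{\alpha+\beta}2},\qquad R(\alpha,\beta)=c_\alpha c_\beta\,\mathrm B\big(\tfrac{1-\alpha}2,\tfrac{\alpha+\beta}2\big)=r(\alpha,\beta)\sqrt{\frac{\chi(\beta)}{\chi(\alpha)}}. \tag{3}$$
In particular $R(\alpha,\alpha)=1$. The factors $\chi$ cancel in a product along a permutation of $[q]$. Hence
$$A_a^2=\frac{a_0(1+a_0)}{2\operatorname{per}r_a}\asymp a_0,\qquad \mathbb E(Z_a(t)-Z_a(s))^2=|t-s|^{1+a_0}. \tag{4}$$
Since $c_\alpha^{-2}\ge\mathrm B(1,\alpha)=1/\alpha$, we also have
$$c_\alpha^2\le\alpha,\qquad\|f_s^\alpha\mathbf 1_{(-\infty,s-\delta]}\|^2\le\delta^{-\alpha}\quad(\delta>0). \tag{5}$$

**Frozen vectors.** With $y=-1-x$, define
$$e^\alpha(x)=\sqrt\alpha\;y^{-(1+\alpha)/2}\mathbf 1_{y>1},\qquad \hat e^\alpha(x)=\Gamma(\alpha)^{-1/2}\,y^{-(1+\alpha)/2}\exp\big(-\tfrac1{2y}\big)\mathbf 1_{y>0}.$$
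Both are supported in $(-\infty,-1)$. Direct integration gives
$$\langle e^\alpha,e^\beta\rangle=\sigma(\alpha,\beta),\qquad\langle\hat e^\alpha,\hat e^\beta\rangle=r(\alpha,\beta).$$
So they are unit vectors, and $\sigma_a$ and $r_a$ are correlation matrices.

For $\alpha\le1/2$ and $s\in[0,1]$,
$$\langle f_s^\alpha,e^\alpha\rangle=1+O(\alpha),\qquad\langle f_s^\alpha,\hat e^\alpha\rangle=1+O(\alpha). \tag{6}$$
To see this, note that in both cases the constant prefactor is $\alpha(1+O(\alpha))$. The remaining integral over $0<y<1$ is $O(1)$. For $y>1$ the integrand is $y^{-1-\alpha}(1+O(1/y))$, whose integral is $1/\alpha+O(1)$.

**Admissibility and continuity.** With $m=(\alpha+\beta)/2$,
$$r(\alpha,\beta)(1-e^{-mt})=\int_0^t\!\!\int_0^\infty\frac{(ye^{-v})^{\alpha/2}}{\sqrt{\Gamma(\alpha)}}\,\frac{(ye^{-v})^{\beta/2}}{\sqrt{\Gamma(\beta)}}\,e^{-y}\,dy\,dv .$$
This is a Gram kernel, so $(r_a,a/a_0)$ is admissible. Admissibility passes to limits and to subsets of indices. By (2), this covers the pair in Theorem A(2).

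The laws of $P(\Sigma)$ and $V(\Sigma,\lambda)$ are continuous in $\Sigma$ and in $\lambda\in[0,\infty]^K$. Indeed, Wick products are polynomials in $\xi$ and $\Sigma$, and dominated convergence applies in (1).

**Lemma 1.** *Let $X(t)\in\mathcal H_{\le q}$ for $t\in[0,1]$, with $X(0)=0$ and $\|X(t)-X(s)\|_2\le M|t-s|^{1/2}$. Then $X$ has a continuous version, and $\|X\|_*\le CM$. If $X^N$ is its linear interpolation at the points $j/N$, then $\|X-X^N\|_*\le CMN^{-1/4}$.*

*Proof.* Hypercontractivity gives $\mathbb E|X(t)-X(s)|^8\le CM^8|t-s|^4$. By Kolmogorov's criterion, the $\frac14$-Hölder seminorm of $X$ has $L^2$ norm at most $CM$. ∎

We will use the following estimate repeatedly. Suppose that $K\subset[q]$, that $\langle|h_{i,s}|,|h_{i,s'}|\rangle\le C|s-s'|^{-a_i}$, and that $\prod_{i\in K}|\langle h_{i,s},h_{i,s'}\rangle|\le w(|s-s'|)$. The bound $\mathbb EI_k(h)^2\le k!\|h\|^2$ and Fubini's theorem give, for $0\le t<t'\le1$,
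$$\mathbb E\,I_{|K|}\Big(\int_t^{t'}\bigotimes_{i\in K}h_{i,s}\,ds\Big)^2\le2\,q!\,(t'-t)\int_0^1w(u)\,du. \tag{7}$$

**Lemma 2 (replacement).** *Let $f_{i,s}=h_{i,s}+d_{i,s}$ for $s\in[0,1]$, with all functions jointly measurable. Assume that $|h_{i,s}|\le f_{i,s}+p_{i,s}$, where $p_{i,s}\ge0$ is supported in $(-\infty,-1)$ and $\|p_{i,s}\|\le1$. Let $\psi_i$ satisfy*
$$|\langle d_{i,s},d_{i,t}\rangle|\le u^{-a_i}\psi_i(u),\qquad u=|s-t|>0.$$
*This inequality always holds with $\psi_i=C$. The process $\tilde Z(t)=A_aI_q(\int_0^t\bigotimes_ih_{i,s}\,ds)$ satisfies*
$$\|Z_a-\tilde Z\|_*^2\le C\sum_{i=1}^qa_0\int_0^1u^{a_0-1}\psi_i(u)\,du .$$
*The same holds in every order between $1$ and $q$.*

*Proof.* By (5) with $\delta=1$, we have $\langle f_{i,s},p_{i,t}\rangle\le1$. Together with (3), this bounds both $\langle|h_{i,s}|,|h_{i,t}|\rangle$ and $\langle|d_{i,s}|,|d_{i,t}|\rangle$ by $Cu^{-a_i}$. Now write
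$$\bigotimes_if_{i,s}-\bigotimes_ih_{i,s}=\sum_ih_{1,s}\otimes\dots\otimes h_{i-1,s}\otimes d_{i,s}\otimes f_{i+1,s}\otimes\dots\otimes f_{q,s}.$$
Apply (7) to the $i$-th term with $w(u)=Cu^{a_0-1}\psi_i(u)$. Then use (4) and Lemma 1. ∎

## 4. Proof of Theorem B(1)

Put $\varepsilon=a(F)$ and $\kappa^2=\varepsilon/\min_{j\in G\cup\{0\}}a_j$. Both processes have $\|\cdot\|_*\le C$ by Lemma 1. We may therefore assume that $\kappa$ is smaller than a constant depending on $q$, and in particular that $\varepsilon\le1/2$.

Let $E=\operatorname{span}\{e^{a_i}:i\in F\}$, and let $\Pi$ be the orthogonal projection onto $E$. We write $\Pi f_{j,s}$ for the projection of $f_{j,s}\mathbf 1_{(-\infty,-1)}$. By (5), its norm is at most $1$.

**Step 1: the other factors are almost orthogonal to $E$.** We claim that
$$\|\Pi f_{j,s}\|^2\le4\varepsilon/a_j\qquad(j\in G,\ s\in[0,1]). \tag{8}$$
The vectors $e^{a_i}$ may be nearly linearly dependent, so we need a bound that does not depend on a choice of basis. We use a classical inequality for Müntz systems (see [7]), and include its short proof.

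Let $\mathcal E\subset L^2(0,\infty)$ be spanned by the functions $v\mapsto\exp(-a_iv/2)$, $i\in F$. Differentiation $D$ maps $\mathcal E$ to itself. Its eigenvalues are the distinct numbers among the $-a_i/2$, each simple. For an orthonormal basis $(\phi_k)$ of $\mathcal E$,
$$\sum_k\phi_k(0)^2=-2\sum_k\langle D\phi_k,\phi_k\rangle=-2\operatorname{tr}D\le\varepsilon .$$
So $\phi(0)^2\le\varepsilon\|\phi\|^2$ for $\phi\in\mathcal E$. Applying this to $\phi(v+\cdot)\in\mathcal E$ gives $\phi(v)^2\le\varepsilon\|\phi\|^2$ for all $v\ge0$.

A unit vector $h\in E$ has the form $y^{-1/2}\phi(\log y)\mathbf 1_{y>1}$, where $\phi\in\mathcal E$ and $\|\phi\|=1$. Hence
$$|\langle f_{j,s},h\rangle|\le\sqrt\varepsilon\,c_{a_j}\int_1^\infty y^{-1-a_j/2}\,dy\le2\sqrt{\varepsilon/a_j}.$$
This proves (8).

**Step 2: replacement.** Apply Lemma 2 with
$$h_{i,s}=e^{a_i}\quad(i\in F),\qquad h_{j,s}=f_{j,s}-\Pi f_{j,s}\quad(j\in G).$$
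For $j\in G$ we may take $\psi_j=4\kappa^2$, by (8). For $i\in F$, (3) and (6) give $\langle d_{i,s},d_{i,t}\rangle=u^{-a_i}-1+O(a_i)$. So we may take $\psi_i(u)=1-u^{a_i}+Ca_i$, and
$$a_0\int_0^1u^{a_0-1}\psi_i(u)\,du=\frac{a_i}{a_0+a_i}+Ca_i\le C\kappa^2.$$
Therefore $\|Z_a-\tilde Z\|_*\le C\kappa$. Lemma 2 applied to the parameter $a_G$ shows in the same way that
$$Y(t):=A_{a_G}I_{|G|}\Big(\int_0^t\bigotimes_{j\in G}h_{j,s}\,ds\Big)\quad\text{satisfies}\quad\|Z_{a_G}-Y\|_*\le C\kappa .$$
If $G=\emptyset$, then $Y(t)=t$ and this is trivial.

**Step 3: factorization.** Put $\xi_i=W(e^{a_i})$ and $P={:}\xi_F{:}/\sqrt{\operatorname{per}\sigma_{a_F}}$. The kernel of $Y(t)$ lies in $(E^\perp)^{\otimes|G|}$. Hence $Y$ is independent of $P$, and the product formula gives $\tilde Z=\theta PY$ for a constant $\theta>0$.

Both $\|\tilde Z(1)\|_2$ and $\|PY(1)\|_2=\|Y(1)\|_2$ are $1+O(\kappa)$. So $\theta=1+O(\kappa)$ and $\|Z_a-PY\|_*\le C\kappa$.

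Let $P'$ be a copy of $P$ independent of $W$. Then $PY$ has the law of $P'Y$, and $\|P'Y-P'Z_{a_G}\|_*\le C\kappa$. This proves Theorem B(1). ∎

By the Cauchy–Schwarz inequality we also have, on the original probability space,
$$\mathbb E\sup_{t\le1}|Z_a(t)-P\,Z_{a_G}(t)|\le C\kappa. \tag{9}$$

## 5. Proof of Theorem B(2)

**Lemma 3.** *Let $X$ be as in Lemma 1, centered and with stationary increments, and let $0<\delta<1$. Suppose that, for $s<t$, the increment $X(t)-X(s)$ depends only on the noise in $[s-\delta,t]$. Then, with $v=\mathbb EX(1)^2$,*
$$\mathcal W(X,\sqrt v\,B)\le CM\delta^{1/36}.$$

*Proof.* Take $M=1$, $N=\lfloor\delta^{-1/6}\rfloor$ and $n=N^2$. The variables
$$\Delta_k=X(k/n)-X\big((k-1)/n+\delta\big),\qquad1\le k\le n,$$
are i.i.d. and centered. Put $v'=n\,\mathbb E\Delta_1^2\le1$. Summing over the omitted gaps gives
$$\Big\|\max_k\Big|X(k/n)-\sum_{l\le k}\Delta_l\Big|\Big\|_2\le n\sqrt\delta\le1/N .$$
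In particular $|\sqrt v-\sqrt{v'}|\le1/N$.

Group the $\Delta_k$ into $N$ consecutive blocks of $N$ terms, with sums $U_1,\dots,U_N$. The $L^1$ Berry–Esseen theorem [8, Chapter 4] says that a sum of i.i.d. centered copies of $\Delta$ is within $C\,\mathbb E|\Delta|^3/\mathbb E\Delta^2$, in the $L^1$ Wasserstein distance, of the centered normal law with the same variance. By hypercontractivity this bound is at most $C\|\Delta_1\|_2\le C/N$.

We can therefore construct i.i.d. pairs $(U_j,U_j')$ with $U'_j\sim N(0,v'/N)$ and $\|U_j-U_j'\|_1\le C/N$. Also $\|U_j-U_j'\|_4\le CN^{-1/2}$, by hypercontractivity. Hölder's inequality gives
$$\|U_j-U_j'\|_2\le\|U_j-U_j'\|_1^{1/3}\,\|U_j-U_j'\|_4^{2/3}\le CN^{-2/3}.$$
By Doob's inequality, $\|\max_k|\sum_{j\le k}(U_j-U_j')|\|_2\le CN^{-1/6}$. Thus $\mathcal W(X^N,\sqrt{v'}B^N)\le CN^{-1/6}$. Lemma 1, applied to $X$ and to $B$, now gives $\mathcal W(X,\sqrt vB)\le CN^{-1/6}\le C\delta^{1/36}$. ∎

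Fix $a\in\mathcal S_q$, and put
$$\delta=(a_0/e)^{18},\qquad\ell=\log(1/\delta),\qquad g_{i,s}=f_{i,s}\mathbf 1_{(s-\delta,s)},\qquad\xi_i=W(\hat e^{a_i}).$$
Then $\xi\sim N(0,r_a)$. We realize $V=V(r_a,a/a_0)$ as the polynomial (1) in this $\xi$.

**Step 1: removing the intermediate scales.** Apply Lemma 2 with
$$h_{i,s}=g_{i,s}+\mathbf 1_{\{a_i\le1/2\}}\,\hat e^{a_i}.$$
If $a_i\le1/2$, then (5) and (6) give $\|d_{i,s}\|^2\le\delta^{-a_i}-1+Ca_i$. If $a_i>1/2$, then (5) gives $\|d_{i,s}\|^2\le\delta^{-a_i}$. Since $1-\delta^{a_i}\le a_i\ell$ and $\ell\ge1$, in both cases
$$\|d_{i,s}\|^2\le Ca_i\ell\,\delta^{-a_i}.$$
So we may take $\psi_i(u)=Ca_i\ell\,(u/\delta)^{a_i}$ for $u\le\delta$, and $\psi_i(u)=C$ for $u>\delta$. Then $\int_0^1u^{-1}\psi_i(u)\,du\le C\ell$, and hence
$$\|Z_a-\tilde Z\|_*^2\le Ca_0\ell. \tag{10}$$

**Step 2: conditioning on $\xi$.** The functions $g_{i,s}$ are supported in $(-1,1)$, and the $\hat e^{a_i}$ in $(-\infty,-1)$. Expanding the tensor product therefore gives
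$$\tilde Z=\sum_S{:}\xi_S{:}\,Y_S,\qquad Y_S(t)=A_aI_{q-|S|}\Big(\int_0^t\bigotimes_{i\notin S}g_{i,s}\,ds\Big).$$
Here $S$ runs over the subsets of $\{i:a_i\le1/2\}$, and the family $(Y_S)$ is independent of $\xi$.

Let $\mathcal I$ be the collection of these subsets other than $[q]$, and put $X=\sum_{S\in\mathcal I}{:}\xi_S{:}\,Y_S$. The term $S=[q]$, if present, is ${:}\xi_{[q]}{:}\,A_at$. So $\|\tilde Z-X\|_*\le C\sqrt{a_0}$.

By (7) with $w(u)=u^{a_0-1}$, we have $\|Y_S(t)-Y_S(s)\|_2\le C|t-s|^{1/2}$. Thus, given $\xi$, the process $X$ satisfies the hypotheses of Lemma 3 with $M=C\sum_S|{:}\xi_S{:}|$. We have $\mathbb EM^2\le C$, and $\mathcal W^2$ is convex under mixtures [17, Theorem 4.8]. Therefore
$$\mathcal W\big(X,\sqrt{\tilde V}B\big)\le C\delta^{1/36}\le C\sqrt{a_0},\qquad\tilde V=\sum_{S,T\in\mathcal I}{:}\xi_S{:}\,{:}\xi_T{:}\;\mathbb E[Y_S(1)Y_T(1)]. \tag{11}$$

**Step 3: the conditional variance.** Terms with $|S|\ne|T|$ vanish. For $|S|=|T|$ put
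$$b=a_0+\tfrac12\big(a(S)+a(T)\big)\in[a_0,1].$$
For a bijection $\mu:[q]\setminus S\to[q]\setminus T$ put $m_i=(a_i+a_{\mu(i)})/2$, so that $\sum_{i\notin S}m_i=1-b$. Also put
$$r_\mu=\prod_{i\notin S}r(a_i,a_{\mu(i)})\le1,\qquad J_\mu=\int_0^1z^{b-1}\prod_{i\notin S}(1-z^{m_i})\,dz\le\frac1b .$$
The substitution $z=e^{-\tau/a_0}$ in (1) gives
$$v_{S,T}=\frac{a_0}{\operatorname{per}r_a}\sum_\mu r_\mu J_\mu. \tag{12}$$
We claim that
$$\mathbb E[Y_S(1)Y_T(1)]=v_{S,T}+O(a_0\ell)\qquad(S,T\in\mathcal I,\ |S|=|T|). \tag{13}$$

The inner product $\langle g_{i,0},g_{\mu(i),u}\rangle$ vanishes for $u\ge\delta$. For $0<u<\delta$, the substitution $w=u/(u-x)$ gives
$$\langle g_{i,0},g_{\mu(i),u}\rangle=R(a_i,a_{\mu(i)})\,u^{-m_i}\big(1-\Psi_i(u/\delta)\big),$$
where $\Psi_i$ is the distribution function of the Beta$(m_i,\nu_i)$ law and $\nu_i=(1-a_i)/2$. The ratio
$$\frac{\Psi_i(z)}{z^{m_i}}=\frac1{\mathrm B(m_i,\nu_i)}\int_0^1w^{m_i-1}(1-zw)^{\nu_i-1}dw$$
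increases on $(0,1]$ from $\Gamma(m_i+\nu_i)/(\Gamma(1+m_i)\Gamma(\nu_i))$ to $1$. The starting value is at least $1-Cm_i$. This is trivial if $m_i>1/4$. Otherwise $\nu_i\in[1/4,1/2]$, and it follows from the smoothness of $\Gamma$.

Thus $|\Psi_i(z)-z^{m_i}|\le Cm_iz^{m_i}$. All the factors $1-\Psi_i(z)$ and $1-z^{m_i}$ lie in $[0,1]$, and $\int_0^1z^{b-1}m_iz^{m_i}dz\le1$. It follows that
$$L_\mu:=\int_0^\delta\prod_{i\notin S}\langle g_{i,0},g_{\mu(i),u}\rangle\,du=\delta^b\,\big(J_\mu+O(1)\big)\prod_{i\notin S}R(a_i,a_{\mu(i)}).$$
By (3), and because $a_i\le1/2$ on $S\cup T$,
$$\prod_{i\notin S}R(a_i,a_{\mu(i)})=r_\mu\Big(\frac{\prod_{i\in S}\chi(a_i)}{\prod_{j\in T}\chi(a_j)}\Big)^{1/2}=r_\mu\big(1+O(b)\big).$$
Since $1-b\ell\le\delta^b\le1$ and $bJ_\mu\le1$, we obtain $L_\mu=r_\mu J_\mu+O(\ell)$. Exchanging $S$ and $T$ gives $L_{\mu^{-1}}=r_\mu J_\mu+O(\ell)$ as well. Finally,
$$\mathbb E[Y_S(1)Y_T(1)]=A_a^2\sum_\mu\int_{-\delta}^\delta(1-|u|)\prod_{i\notin S}\langle g_{i,0},g_{\mu(i),u}\rangle\,du=A_a^2\big(1+O(\delta)\big)\sum_\mu(L_\mu+L_{\mu^{-1}}).$$
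Now (13) follows from (4), (12) and the bounds $\delta\le a_0$ and $a_0J_\mu\le1$.

**Step 4: conclusion.** If $|S|=|T|$ and one of $S,T$ is not in $\mathcal I$, then $b\ge1/4$. In that case $v_{S,T}=O(a_0)$ by (12). Together with (13), this gives $\mathbb E|\tilde V-V|\le Ca_0\ell$. Since $(\sqrt x-\sqrt y)^2\le|x-y|$,
$$\big\|\sqrt{\tilde V}B-\sqrt VB\big\|_*^2\le Ca_0\ell .$$
Combining this with (10), (11) and the bound on $\tilde Z-X$ proves Theorem B(2). ∎

## 6. Proof of Theorem A

Recall that stable convergence of $Z_n$ to $Z$ means $\mathbb E[U\Phi(Z_n)]\to\mathbb E[U\Phi(Z)]$ for every bounded $W$-measurable $U$ and every bounded Lipschitz $\Phi$.

**Case 1.** Here $F\ne\emptyset$. Apply (9) to $a^n$, and call the factor $P_n$. The right side of (9) tends to zero.

As $\alpha\to0$, the unit vectors $e^\alpha$ tend to zero uniformly, and hence weakly in $L^2$. So the Gaussian vector $(W(e^{a_i^n}))_{i\in F}$ converges, jointly with any finite family $W(\phi_1),\dots,W(\phi_k)$, to an $N(0,\Sigma)$ vector independent of that family. Therefore $P_n\to P(\Sigma)$ stably, with a limit independent of $W$.

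It remains to show that $\|Z_{a^n_G}-Z_{a_G^*}\|_*\to0$ when $G\ne\emptyset$. Fix $t$. Let $k_n=\int_0^t\bigotimes_{j\in G}f_s^{a_j^n}ds$, and define $k_*$ in the same way from $a^*$. By (3), $\|k_n\|\to\|k_*\|$. All integrands are nonnegative, so Fatou's lemma gives $\liminf\langle k_n,k_*\rangle\ge\|k_*\|^2$. Hence $k_n\to k_*$ in $L^2$. The normalizing constants converge by (4). So $Z_{a_G^n}(t)\to Z_{a_G^*}(t)$ in $L^2$ for each $t$, and the interpolation bound of Lemma 1 gives convergence in $\|\cdot\|_*$.

**Case 2.** By (2), $r_{a^n}$ converges to a block diagonal matrix with blocks $\Sigma$ on $F$ and $r_{a_G^*}$ on $G$. Also $a_j^n/a_0^n\to\infty$ for $j\in G$.

Consider (1) at these limiting parameters. Every term in which $S$ or $T$ meets $G$ vanishes. In the other terms, both permanents contain the factor $\operatorname{per}r_{a^*_G}$, which cancels. Hence $V(r_{a^n},a^n/a_0^n)\Rightarrow V(\Sigma,\lambda)$, and Theorem B(2) gives the convergence in law.

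Suppose now that $a^*$ is not a vertex, so that $\max_ia_i^*<1$. Let $\phi$ be bounded with compact support, and write $a=a^n$. The Cameron–Martin formula gives
$$\mathbb E\big[e^{W(\phi)-\|\phi\|^2/2}\,\Phi(Z_a)\big]=\mathbb E\,\Phi\Big(Z_a+\sum_{\emptyset\ne S\subset[q]}D_S\Big),$$
where
$$D_S(t)=A_aI_{q-|S|}\Big(\int_0^t\prod_{i\in S}\langle f_{i,s},\phi\rangle\bigotimes_{i\notin S}f_{i,s}\,ds\Big).$$
By (5), $|\langle f_{i,s},\phi\rangle|\le C'\sqrt{a_i}$ for large $n$, where $C'$ denotes constants depending on $q$, $\phi$ and $a^*$. The estimate (7), with this bounded weight inserted, and Lemma 1 give
$$\|D_S\|_*^2\le C'a_0\,\frac{\prod_{i\in S}a_i}{a_0+a(S)}\le C'a_0\to0 .$$
So $\mathbb E[U\Phi(Z_{a^n})]-\mathbb EU\cdot\mathbb E\Phi(Z_{a^n})\to0$ for $U=e^{W(\phi)}$. These exponentials span a dense subspace of the square integrable functionals of $W$. This proves stable convergence to a limit independent of $W$. ∎

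## 7. Proof of Theorem C

Assume $a_1\le\dots\le a_q$. Write $Z_a(1)=I_q(k)$, where $k$ is the symmetrization of $A_a\int_0^1\bigotimes_if_{i,s}\,ds$. Let $\kappa_3$ and $\kappa_4$ be its third and fourth cumulants.

### 7.1 The fourth cumulant

By [14, Lemma 5.2.4], $\kappa_4\asymp\sum_{p=1}^{q-1}\|k\otimes_pk\|^2$.

View $k$ as the kernel of an operator from $L^2(\mathbb R^p)$ to $L^2(\mathbb R^{q-p})$. Then $\|k\otimes_pk\|^2$ is the fourth power of its Schatten $4$-norm. This norm is monotone on nonnegative kernels, and $k$ is an average of $q!$ nonnegative kernels. So the norm of $k$ is comparable to the largest of their norms. Computing these with (3) gives
$$\kappa_4\asymp a_0^2\max_{\emptyset\ne S\subsetneq[q]}Q\big(a(S),a([q]\setminus S)\big),$$
where
$$Q(\alpha,\beta)=\int_{[0,1]^4}|s_1-s_2|^{-\alpha}|s_2-s_3|^{-\beta}|s_3-s_4|^{-\alpha}|s_4-s_1|^{-\beta}\,ds .$$

The function $Q$ is symmetric. We claim that $Q(\alpha,\beta)\asymp(1-\beta)^{-2}$ when $0<\alpha\le\beta$ and $\alpha+\beta<1$.

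For the lower bound, replace the two factors with exponent $-\alpha$ by $1$.

For the upper bound, put $w_\alpha(u)=|u|^{-\alpha}\mathbf 1_{|u|\le1}$. Integrating out $s_2$ and $s_4$ gives $Q\le\|w_\alpha*w_\beta\|_2^2$. We apply Young's inequality in two cases.

* If $\alpha\le1/4$, then $\|w_\alpha*w_\beta\|_2\le\|w_\alpha\|_2\|w_\beta\|_1\le C/(1-\beta)$.
* If $\alpha>1/4$, then $\alpha<1/2$ and $\beta<3/4$, so $\|w_\alpha*w_\beta\|_2\le\|w_\alpha\|_{3/2}\|w_\beta\|_{6/5}\le C$.

This proves the claim. In our application $1-\beta=a_0+\alpha$, and the smallest possible $\alpha$ is $a_1$. Hence
$$\kappa_4\asymp\Big(\frac{a_0}{a_0+a_1}\Big)^2. \tag{14}$$

### 7.2 The third cumulant

If $q$ is odd, the symmetry $W\mapsto-W$ gives $\kappa_3=0$. Let $q$ be even, and put
$$\omega_0=\prod_{l\text{ odd}}(a_l/a_{l+1})^{1/2},\qquad\vartheta=a_0+a_{q-1}\asymp1-a_q .$$
We show that
$$\kappa_3\asymp(a_0/\vartheta)^{3/2}\,\omega_0. \tag{15}$$

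Consider three rows of points $(v,i)$, with row $v\in\{1,2,3\}$ and label $i\in[q]$. A *diagram* $D$ is a pairing of these points with no pair inside a row. By the diagram formula and symmetry in the rows,
$$\kappa_3=6A_a^3\sum_D\int_{0<s_1<s_2<s_3<1}\ \prod_{\{(v,i),(w,j)\}\in D}\langle f_{i,s_v},f_{j,s_w}\rangle\,ds .$$
All terms are positive, so it suffices to find the order of the largest.

**The contribution of one diagram.** Let $p_{vw}$ be the sum of $(a_i+a_j)/2$ over the edges between rows $v$ and $w$. Then $p:=p_{12}+p_{23}+p_{13}=\frac32(1-a_0)$, and each $p_{vw}<1$. By (3), the time integral equals
$$\frac{\mathrm B(1-p_{12},1-p_{23})}{(2-p)(3-p)}\asymp\frac1{1-p_{12}}+\frac1{1-p_{23}}.$$

It is multiplied by one constant $R$ for each edge. By (2) and (3),
$$R(\alpha,\beta)\asymp\Big(\frac{\min(\alpha,\beta)}{\max(\alpha,\beta)}\Big)^{1/2}\Big(\frac{1-\beta}{1-\alpha}\Big)^{1/2}.$$
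Let $n_l$ be the number of edges with one label at most $l$ and the other greater than $l$. The product of the first factors over all edges is
$$\omega(D)=\prod_{l=1}^{q-1}(a_l/a_{l+1})^{n_l/2}.$$
In the second factors only the label $q$ matters, since $a_i<1/2$ for $i<q$. The contributions of $(1,q)$ and $(3,q)$ cancel. The point $(2,q)$ contributes $(1-a_q)^{-1/2}$ if it is joined to row 3, and $(1-a_q)^{1/2}$ otherwise. Thus the contribution of $D$ is of order
$$a_0^{3/2}\,\vartheta^{\mp1/2}\,\omega(D)\Big(\frac1{1-p_{12}}+\frac1{1-p_{23}}\Big), \tag{16}$$
with the minus sign exactly when $(2,q)$ is joined to row 3.

**Upper bound.** There are $3l$ points with label at most $l$, so $n_l\equiv l\pmod2$. Hence $\omega(D)\le\omega_0$.

Fix two rows $v,w$, and let $z$ be the third. Let $j$ be the largest label of a point in row $v$ or $w$ that is joined to row $z$. The sum of $a_i/2$ over all points in rows $v$ and $w$ is $1-a_0$. Therefore
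$$1-p_{vw}\ge a_0+a_j/2 .$$
If $j\ge q-1$, this gives $\omega(D)/(1-p_{vw})\le2\omega_0/\vartheta$.

Suppose that $j\le q-2$. The points $(z,q-1)$ and $(z,q)$ are both joined to labels at most $j$. So $n_l\ge2$ for $j\le l\le q-2$, and by parity $n_l\ge3$ for odd $l$ in this range. Hence $\omega(D)\le\omega_0\,a_j/a_{q-1}$. Since $x/(a_0+x)$ is increasing in $x$,
$$\frac{\omega(D)}{1-p_{vw}}\le\frac{2\omega_0}{a_{q-1}}\cdot\frac{a_j}{a_0+a_j}\le\frac{2\omega_0}\vartheta .$$
So (16) is always at most $Ca_0^{3/2}\vartheta^{-3/2}\omega_0$.

**Lower bound.** For each $k\le q/2$, take the three edges
$$\{(2,2k),(3,2k)\},\qquad\{(1,2k-1),(2,2k-1)\},\qquad\{(1,2k),(3,2k-1)\}.$$
This diagram has $\omega(D)=\omega_0$ and joins $(2,q)$ to row 3. It also has $1-p_{23}=a_0+\sum_ka_{2k-1}\asymp\vartheta$. This proves (15).

### 7.3 Total variation

We use two published results on a sequence $X_n$ of unit variance in the $q$-th chaos.

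* If $\kappa_4(X_n)\to0$, then $X_n\Rightarrow N(0,1)$. This is the fourth moment theorem of Nualart and Peccati; see [14, Chapter 5].
* If $X_n\Rightarrow N(0,1)$, then $d_{TV}(X_n,N(0,1))/\max(|\kappa_3(X_n)|,\kappa_4(X_n))$ stays between two positive constants, which may depend on the sequence [15, Theorem 1.2].

Suppose that this ratio tended to $0$ or $\infty$ along some sequence $X_n=Z_{a^n}(1)$. If it tends to $\infty$, then $\kappa_4\to0$, because $d_{TV}\le1$. If it tends to $0$, then $d_{TV}\to0$, because the cumulants are bounded. In both cases $X_n\Rightarrow N(0,1)$, which contradicts the second result.

Hence $d_{TV}\asymp\kappa_3+\kappa_4$ uniformly on $\mathcal S_q$. Theorem C now follows from (14) and (15). ∎

## 8. Corollary D and optimality of the rates

**Proof of Corollary D(1).** If $a_0^n/\min_ia_i^n\to0$, then $a_0^n\to0$, and $V(r_{a^n},a^n/a_0^n)\Rightarrow1$ by (1). Theorem B(2) gives $Z_{a^n}\Rightarrow B$. Conversely, if $Z_{a^n}\Rightarrow B$, then $\kappa_4\to0$ by hypercontractivity and uniform integrability. Now apply (14). ∎

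**Proof of Corollary D(2).** If exactly one coordinate vanishes, then either $a_0^*=0$ and $F=\emptyset$, or $a_0^*>0$ and $|F|=1$. In each case Theorem A allows only one limit.

If $a_0^*=0$ and $F\ne\emptyset$, the choices $\lambda\equiv\infty$ and $\lambda\equiv0$ give $V=1$ and $V=P(\Sigma)^2$. The corresponding limits have different fourth moments at time $1$.

If $a_0^*>0$ and $k=|F|\ge2$, the identity matrix gives $\mathbb EP^4=3^k$. The all-ones matrix gives
$$\mathbb EP^4=\sum_{j=0}^k\binom kj^2\binom{2j}j>\sum_{j=0}^k\binom kj2^j=3^k .$$
Again the limits differ. ∎

**Optimality in Theorem B.** Let $q$ be even. Suppose that $L$ is a process for which $L(1)$ is symmetric and $\mathbb EL(1)^4\le C$. The Cauchy–Schwarz inequality gives
$$\kappa_3=\mathbb EZ_a(1)^3-\mathbb EL(1)^3\le C\,\mathcal W(Z_a,L).$$

For part 1, take $F=\{1\}$ and let $a_1\to0$ with $a_2,\dots,a_q$ fixed. The approximating process is symmetric, and by (15) $\kappa_3$ is of order $\sqrt{a_1}$. So the distance in Theorem B(1) is exactly of order $\sqrt{a_1}$.

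For part 2, let $a_0=a_1=\dots=a_{q-1}\to0$. Then (15) gives $\kappa_3\asymp\sqrt{a_0}$. So Theorem B(2) is optimal up to the factor $\sqrt{\log(e/a_0)}$.
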